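\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{sclaim}{Claim}
\newtheorem*{mainthm}{Gillibert's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dual}[1]{{#1}^{\mathrm{d}}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\crita}{crit}
\newcommand{\Conc}{\Con_{\mathrm{c}}}
\newcommand{\crit}[2]{\crita({#1};{#2})}

\begin{document}

\title[Critical points and free lattices]{A short proof that critical points between varieties of lattices are at most $\aleph_2$}
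\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\Conc L$ for the semilattice of compact congruences of a lattice~$L$. Let $\cW$ be a lattice variety whose simple members all have prime intervals, and let $\cV$ be a variety of bounded lattices that lies in neither $\cW$ nor its dual. Gillibert proved that some $A\in\cV$ of cardinality at most $\aleph_2$ satisfies $\Conc A\not\cong\Conc B$ for all $B\in\cW$. His proof rests on the theories of condensates and of gamps. We give a short, self-contained proof that uses neither these theories nor any diagram of lattices. For $A$ we take the free lattice of $\cV$ on $\aleph_2$ generators.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Background}
The congruences of a lattice $L$ form an algebraic lattice $\Con L$, which is determined by its $(\vee,0)$-semilattice $\Conc L$ of compact elements. For a variety $\cV$, let $\Conc\cV$ consist of all isomorphic copies of the semilattices $\Conc L$ with $L\in\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ is the least cardinality of a member of $\Conc\cV$ outside $\Conc\cW$, or $\infty$ if there is no such member (cf.~\cite{CLPSurv,G1}).

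A lattice and its dual have the same congruences. So $\crit{\cV}{\cW}=\infty$ whenever $\cV$ is contained in $\cW$ or in the dual variety $\dual{\cW}$. Two questions follow: are these the only cases, and how large can the critical point be otherwise?

The cardinal $\aleph_2$ entered the subject with Wehrung's use of free sets in \cite{NonMeas}. Plo\v s\v cica, T\r uma, and Wehrung \cite{PTW} applied that method to the congruence lattices of free lattices. Plo\v s\v cica \cite{Ploscica00,Ploscica03} then found varieties of bounded lattices with critical point exactly $\aleph_2$, and Gillibert \cite{G2} obtained the unbounded version:
\begin{equation}\label{E:optimal}
\crit{\cM_m}{\cM_n}=\aleph_2\quad\text{for }m>n\ge3,
\end{equation}
where $\cM_n$ is generated by the lattice of length two with $n$ atoms. Both questions are answered, for a large class of varieties, by the main result of \cite{G}.

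\begin{mainthm}[{\cite[Theorem~4.5]{G}}]
Suppose that $\cV$ is a variety of bounded lattices, and that $\cW$ is a variety of lattices each of whose simple members has a prime interval. If $\cV\not\subseteq\cW$ and $\cV\not\subseteq\dual{\cW}$, then $\crit{\cV}{\cW}\le\aleph_2$.
\end{mainthm}

The only proof known to us is the original one. It encodes a finite partial lattice by a diagram of lattices, glues further diagrams to it to control orientations, and spreads the result over an infinite tree. It then passes from the diagram to a single lattice by the \emph{condensates} of \cite{GiWe1}, and reaches the bound $\aleph_2$ through the partial structures, called \emph{gamps}, of \cite{G3}. A related bound for other varieties of algebras is given in \cite{G4}.

We prove the theorem, with the same hypotheses and the same bound, directly from the definitions. Beyond elementary lattice theory, the only result that we quote without proof in the argument is the $\Delta$-system lemma.

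\subsection{Contents of the paper}
Let $F$ be the free lattice of $\cV$ on a set $X$ of cardinality $\aleph_2$, and suppose that $\Con B\cong\Con F$. Every map $f$ from $X$ to a member of $\cV$ determines a congruence $\theta_f$ of $B$. Whether $\theta_f$ identifies two given elements depends on only finitely many values of $f$.

We first fix the values of at most $\aleph_1$ generators, so that one interval $[u,v]$ of $B$ is prime modulo $\theta_p$ for all the remaining two-valued maps $p$ (Lemma~\ref{L:prime}). Next, for $\aleph_2$ generators $x$, we find $z_x\in[u,v]$ which is congruent to $u$ or to $v$ according as $p(x)$ is $0$ or $1$ (Lemma~\ref{L:copies}). This may require dualizing $B$. Finally, we group these generators in pairs and choose a finite free set of pairs. This embeds any finite part of a member of $\cV$ into a quotient of $B$ (Lemma~\ref{L:embed}), so $\cV$ satisfies the identities of $B$.

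Several ideas are borrowed. The use of a free lattice, of finite supports and free sets, and of a reduction to distributive sublattices follows \cite{NonMeas,PTW}; see also \cite{Ploscica00,RTW}. The plan of rebuilding a finite partial lattice from three-element chains $u<z_x<v$ of one orientation is Gillibert's \cite[Section~3]{G}. So is the idea of obtaining such chains by showing that their absence produces a simple lattice with no prime interval \cite[Lemma~4.2]{G}.

The saving comes from finding the chains \emph{before} deciding which elements they will represent. Chains of the wrong orientation can then be thrown away, which makes the directing diagrams of \cite[Lemma~3.8]{G} unnecessary. A recursion of length $\omega_2$ replaces the tree of diagrams, and ordinary quotients of $B$ replace gamps. We do not treat the variant for classes other than varieties \cite[Theorem~4.3]{G} or the results on functors \cite[Section~5]{G}.

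\section{Basic concepts}\label{S:Basic}

In a variety of bounded lattices, the bounds $0$ and $1$ are constants of the language. Containment in a variety of lattices refers to the underlying lattices. We identify $\two=\set{0,1}$ with the set of bounds of any nontrivial bounded lattice. A lattice is \emph{simple} if it has exactly two congruences. An interval $[u,v]$ is \emph{prime}, written $u\prec v$, if it has exactly two elements. The congruence of $B$ generated by a set $R$ of pairs is $\Theta_B(R)$. Since $\Con B$ is isomorphic to the ideal lattice of $\Conc B$, we have $\Con A\cong\Con B$ if and only if $\Conc A\cong\Conc B$.

The three lemmas of this section are classical; we include their proofs for completeness. The first is a L\"owenheim--Skolem argument.

\begin{lemma}\label{L:LS}
Let $B$ be a lattice with $\card\Conc B\le\aleph_2$. Then $B$ has a sublattice $C$ with $\card C\le\aleph_2$ and $\Conc C\cong\Conc B$.
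\end{lemma}

\begin{proof}
Take a sublattice $C_0$ of cardinality at most $\aleph_2$ such that every compact congruence of $B$ is generated by a finite subset of $C_0^2$. Given $C_n$, consider the finite sets $R\subseteq C_n^2$ and the pairs $(c,d)\in C_n^2\cap\Theta_B(R)$. For each of them, choose a finitely generated sublattice $E$ of $B$ with $R\subseteq E^2$ and $(c,d)\in\Theta_E(R)$. Let $C_{n+1}$ be generated by $C_n$ and all these $E$. Then $C=\bigcup_{n<\omega}C_n$ has at most $\aleph_2$ elements, and $\Theta_C(R)=C^2\cap\Theta_B(R)$ for each finite $R\subseteq C^2$. Hence $\Theta_C(R)\mapsto\Theta_B(R)$ is an order-embedding of $\Conc C$ into $\Conc B$. It is onto by the choice of $C_0$.
\end{proof}

Let $\Phi$ assign a finite set to each element of a set $\Omega$. A subset $H$ of $\Omega$ is \emph{free} for $\Phi$ if $\Phi(\alpha)\cap H\subseteq\set{\alpha}$ for all $\alpha\in H$. If instead $\Phi$ assigns a finite set to each two-element subset of $\Omega$, then $H$ is \emph{free} if $\Phi\set{\alpha,\beta}\cap H\subseteq\set{\alpha,\beta}$ for all distinct $\alpha,\beta\in H$.

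The \emph{$\Delta$-system lemma} \cite[Theorem~II.1.6]{Kunen} says that if $\kappa$ is an uncountable regular cardinal, then any family of finite sets indexed by $\kappa$ has a subfamily, with $\kappa$ indices, whose pairwise intersections are all equal. It yields the following form of a theorem of L\'az\'ar \cite{Lazar}.

\begin{lemma}\label{L:free1}
Let $\kappa\in\set{\aleph_1,\aleph_2}$, let $A_1,\dots,A_m$ be sets of cardinality $\kappa$, and let $\Phi$ assign a finite set to each element of their union. Then some free set meets every $A_i$ in $\kappa$ elements.
\end{lemma}

\begin{proof}
Shrink each $A_i$, keeping its cardinality, so that $\Phi(\alpha)\cap\Phi(\beta)$ is a fixed finite set $R_i$ for all distinct $\alpha,\beta\in A_i$. Then delete $R_1\cup\dots\cup R_m$ from each $A_i$, and put $A=A_1\cup\dots\cup A_m$. An element $\beta\in A$ now lies in $\Phi(\alpha)$ for at most $m$ elements $\alpha\in A$. So only finitely many $\alpha\in A$ satisfy $\alpha\in\Phi(\beta)$ or $\beta\in\Phi(\alpha)$. Therefore a free subset of $A$ with fewer than $\kappa$ elements can be enlarged by a new element of any prescribed $A_i$. Do this $\kappa$ times for each $i$, in a recursion of length $\kappa$.
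\end{proof}

The next lemma is due to Hajnal and M\'at\'e \cite{HaMa}; see also \cite[Theorem~46.2]{EHMR}.

\begin{lemma}\label{L:free2}
Let $\Phi$ assign a finite set to each two-element subset of $\omega_2$. For every positive integer $n$ there is a free set with $n$ elements.
\end{lemma}

\begin{proof}
Choose successively pairwise disjoint sets $A_1,\dots,A_n\subseteq\omega_2$ of cardinality $\aleph_1$, so that $A_k$ misses $\Phi\set{\alpha,\beta}$ for all distinct $\alpha,\beta\in A_1\cup\dots\cup A_{k-1}$. This is possible because each step excludes at most $\aleph_1$ elements. Now, for $j=n,n-1,\dots,1$ in turn, pick $\alpha_j\in A_j$ and use Lemma~\ref{L:free1} to shrink $A_1,\dots,A_{j-1}$ to sets of cardinality $\aleph_1$ whose union is free for $\alpha\mapsto\Phi\set{\alpha,\alpha_j}$.

Let $i<j$ and $k\notin\set{i,j}$. Then $\alpha_k\notin\Phi\set{\alpha_i,\alpha_j}$. This follows from the choice of $A_k$ if $k>j$, and from the shrinking at step $j$ if $k<j$.
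\end{proof}

\section{Copies of the free generators}\label{S:Copies}

In this section we find elements of $B$ that behave like free generators as long as only two-valued maps are considered. The following notation stays in force up to Theorem~\ref{T:main}. We fix a nontrivial variety $\cV$ of bounded lattices, its free lattice $F$ on a set $X$ of cardinality $\aleph_2$, a lattice $B$, and an isomorphism $\varphi\colon\Con B\to\Con F$. Note that $\two\in\cV$.

A map $f\colon X\to L$, where $L\in\cV$, extends uniquely to a $0,1$-homomorphism $F\to L$, which we also call $f$. Put
\[
\theta_f=\varphi^{-1}(\ker f)\in\Con B,
\]
and write $w\equiv_f w'$ for $(w,w')\in\theta_f$. These relations do not change when $B$ is replaced by its dual.

\begin{lemma}\label{L:basic}
The congruences $\theta_f$ have the following properties.
\begin{enumerate}
\item For all $w,w'\in B$ there is a finite set $S(w,w')\subseteq X$ such that $w\equiv_f w'$ is equivalent to $w\equiv_g w'$ whenever $f,g\colon X\to L$ agree on $S(w,w')$.
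\item If $D\in\cV$ is distributive and $g\colon X\to D$, then $\theta_g=\bigcap_q\theta_{q\circ g}$, where $q$ ranges over the $0,1$-homomorphisms $D\to\two$.
\item The $\theta_p$, for $p\colon X\to\two$, are pairwise distinct coatoms of $\Con B$. In particular, each $B/\theta_p$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The congruence $\varphi(\Theta_B(\set{(w,w')}))$ is compact, so it is generated by finitely many pairs $(s_i,t_i)$ of elements of $F$. Thus $w\equiv_f w'$ if and only if $f(s_i)=f(t_i)$ for all $i$. Let $S(w,w')$ consist of the generators that occur in chosen terms for the $s_i$ and $t_i$.

(2) The maps $q$ separate the elements of $D$, so $\ker g=\bigcap_q\ker(q\circ g)$. Apply $\varphi^{-1}$.

(3) As $F/\ker p\cong\two$, the congruence $\ker p$ is a coatom of $\Con F$. It determines $p$, because $p(x)=0$ if and only if $(x,0)\in\ker p$. Apply $\varphi^{-1}$ again.
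\end{proof}

The next lemma makes the choice of a prime interval uniform in $p$.

\begin{lemma}\label{L:prime}
Suppose that $\card B\le\aleph_2$ and that every simple quotient of $B$ has a prime interval. Then there are $u,v\in B$ and a partial map $\sigma$ from $X$ to $\two$, with domain of cardinality at most $\aleph_1$, such that $u/\theta_p\prec v/\theta_p$ for every $p\colon X\to\two$ extending $\sigma$.
\end{lemma}

\begin{proof}
Suppose not, and list $B^2$, with repetitions allowed, as $(u_\alpha,v_\alpha)$ for $\alpha<\omega_2$. We define an increasing sequence of partial maps $\sigma_\alpha$ from $X$ to $\two$. We start with the empty map, add finitely many values at each successor step, and take unions at limits. So for $\alpha<\omega_2$ the domain of $\sigma_\alpha$ has at most $\aleph_1$ elements.

By our assumption, $\sigma_\alpha$ has an extension $p\colon X\to\two$ for which $u_\alpha/\theta_p\prec v_\alpha/\theta_p$ fails. Either $u_\alpha/\theta_p<v_\alpha/\theta_p$ fails, or $u_\alpha/\theta_p<w/\theta_p<v_\alpha/\theta_p$ for some $w\in B$. Once $w$ is fixed, each of these statements is a finite Boolean combination of statements $c\equiv_p d$ with $c,d\in B$. By Lemma~\ref{L:basic}(1), the one that holds for $p$ holds for every map $X\to\two$ that agrees with $p$ on a suitable finite set. Add the values of $p$ on this set to $\sigma_\alpha$, to get $\sigma_{\alpha+1}$.

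Now let $p\colon X\to\two$ extend all the $\sigma_\alpha$. Then $B/\theta_p$ has no prime interval. But it is simple by Lemma~\ref{L:basic}(3), a contradiction.
\end{proof}

\begin{definition}\label{D:copies}
The lattice $B$ \emph{copies the generators} if there are a set $Y\subseteq X$ of cardinality $\aleph_2$, a map $r\colon X\to\two$, and elements $u$, $v$, and $z_x$ (for $x\in Y$) of $B$ with the following property. If $p\colon X\to\two$ agrees with $r$ outside $Y$, then $u/\theta_p<v/\theta_p$ and
\begin{equation}\label{E:copies}
z_x\equiv_p
\begin{cases}
u&\text{if }p(x)=0,\\
v&\text{if }p(x)=1,
\end{cases}
\qquad\text{for all }x\in Y.
\end{equation}
\end{definition}

\begin{lemma}\label{L:copies}
Under the hypotheses of Lemma~\textup{\ref{L:prime}}, either $B$ or its dual copies the generators.
\end{lemma}

\begin{proof}
Take $u$, $v$, and $\sigma$ as in Lemma~\ref{L:prime}. Replacing $u$ by $u\wedge v$, we may assume that $u\le v$. The set $Y_0$ of generators outside the domain of $\sigma$ has cardinality $\aleph_2$. Let $r$ extend $\sigma$ by the value $0$ on $Y_0$. For $x\in Y_0$, let $r_x$ be obtained from $r$ by changing the value at $x$ to $1$.

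Fix $x\in Y_0$. As $\theta_r$ and $\theta_{r_x}$ are distinct coatoms, their join contains $(u,v)$. So there is a sequence $u=w_0,w_1,\dots,w_n=v$ in which any two consecutive terms are congruent modulo $\theta_r$ or modulo $\theta_{r_x}$. Replacing $w_i$ by $(w_i\vee u)\wedge v$, we may assume that all terms lie in $[u,v]$. This interval is prime modulo each of the two congruences. Hence, modulo each of them, every $w_i$ is congruent to exactly one of $u$ and $v$.

Let $z_x$ be the first term that is not congruent to $u$ modulo $\theta_r\cap\theta_{r_x}$. The preceding term is congruent to $u$ modulo both congruences. So $z_x$ is congruent to $u$ modulo one of them, and therefore to $v$ modulo the other. That is,
\[
\text{either}\quad(z_x\equiv_r u\text{ and }z_x\equiv_{r_x}v)\quad\text{or}\quad(z_x\equiv_r v\text{ and }z_x\equiv_{r_x}u).
\]
One of these alternatives holds for all $x$ in a set $Y_1\subseteq Y_0$ of cardinality $\aleph_2$. We may assume that it is the first; otherwise we dualize $B$ and exchange $u$ and $v$.

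By Lemma~\ref{L:free1}, some $Y\subseteq Y_1$ of cardinality $\aleph_2$ is free for the map
\[
\Phi(x)=S(z_x,u)\cup S(z_x,v).
\]
Let $p\colon X\to\two$ agree with $r$ outside $Y$. Then $p$ extends $\sigma$, so $u/\theta_p<v/\theta_p$. Let $x\in Y$. Since $\Phi(x)\cap Y\subseteq\set{x}$, the map $p$ agrees on $\Phi(x)$ with $r$ if $p(x)=0$, and with $r_x$ if $p(x)=1$. Now \eqref{E:copies} follows from Lemma~\ref{L:basic}(1).
\end{proof}

\section{A free set of pairs}\label{S:Pairs}

We now pass from two-valued maps to maps with values in an arbitrary member of $\cV$. A relation $a\wedge b=c$ involves three elements, whereas Lemma~\ref{L:free2} controls only two indices at a time. We therefore let each index carry two generators.

\begin{lemma}\label{L:embed}
Suppose that $B$ copies the generators. Let $K$ be a nonempty finite subset of a nontrivial lattice $L\in\cV$. Then there are a map $f\colon X\to L$ and a one-to-one map $h\colon K\to B/\theta_f$ such that, for all $a,b\in K$,
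\begin{align*}
h(a\wedge b)&=h(a)\wedge h(b)\quad\text{if }a\wedge b\in K,\\
h(a\vee b)&=h(a)\vee h(b)\quad\text{if }a\vee b\in K.
\end{align*}
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{D:copies}. Partition $Y$ into two-element sets $\set{x_\alpha,y_\alpha}$, for $\alpha<\omega_2$. Consider the sets of terms
\[
T_\alpha=\set{x_\alpha,\ y_\alpha,\ x_\alpha\wedge y_\alpha,\ x_\alpha\vee y_\alpha},
\]
and define $z_t\in B$ for all $t\in T_\alpha$ by setting
\[
z_{x_\alpha\wedge y_\alpha}=z_{x_\alpha}\wedge z_{y_\alpha},\qquad
z_{x_\alpha\vee y_\alpha}=z_{x_\alpha}\vee z_{y_\alpha}.
\]
Let $p\colon X\to\two$ agree with $r$ outside $Y$. The elements $u/\theta_p$ and $v/\theta_p$ form a two-element sublattice of $B/\theta_p$, so \eqref{E:copies} remains true with any $t\in T_\alpha$ in place of $x$. Hence, for all such $p$,
\begin{equation}\label{E:two}
z_s\equiv_p z_t\iff p(s)=p(t)\qquad(s\in T_\alpha,\ t\in T_\beta).
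\end{equation}

For distinct $\alpha,\beta<\omega_2$, let $\Phi\set{\alpha,\beta}$ be the finite set of all $\gamma$ such that $\set{x_\gamma,y_\gamma}$ meets $S(z_s,z_t)$ for some $s,t\in T_\alpha\cup T_\beta$. By Lemma~\ref{L:free2}, there is a free set $H$ with $(\card K)^2$ elements. Label its elements bijectively by the ordered pairs $(a,b)\in K^2$, and write $x_{ab}$, $y_{ab}$, $T_{ab}$ accordingly. Define $f\colon X\to L$ by
\[
f(x_{ab})=a,\qquad f(y_{ab})=b,\qquad f(x)=r(x)\text{ for every other }x\in X.
\]

\begin{sclaim}
Let $\alpha,\beta\in H$ be distinct, and suppose that $f$ maps $x_\alpha$, $y_\alpha$, $x_\beta$, $y_\beta$ into a distributive $0,1$-sublattice $D$ of $L$. Then, for all $s\in T_\alpha$ and $t\in T_\beta$, we have $z_s\equiv_f z_t$ if and only if $f(s)=f(t)$.
\end{sclaim}

\begin{proof}[Proof of Claim]
Let $g\colon X\to D$ agree with $f$ at these four generators and with $r$ elsewhere. The maps $f$ and $g$ can differ only at $x_\gamma$ and $y_\gamma$ for $\gamma\in H-\set{\alpha,\beta}$. As $H$ is free, none of these generators lies in $S(z_s,z_t)$. For every $0,1$-homomorphism $q\colon D\to\two$, the map $q\circ g$ agrees with $r$ outside $Y$. Therefore
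\begin{align*}
z_s\equiv_f z_t&\iff z_s\equiv_g z_t&&\text{by Lemma~\ref{L:basic}(1)}\\
&\iff z_s\equiv_{q\circ g}z_t\text{ for all }q&&\text{by Lemma~\ref{L:basic}(2)}\\
&\iff q(g(s))=q(g(t))\text{ for all }q&&\text{by \eqref{E:two}}\\
&\iff g(s)=g(t)&&\text{as $D$ is distributive.}
\end{align*}
Finally, $g(s)=f(s)$ and $g(t)=f(t)$.
\end{proof}

Put $h(a)=z_{x_{aa}}/\theta_f$ for $a\in K$. The required equalities are trivial for $a=b$, so let $a,b\in K$ be distinct. The $0,1$-sublattice
\[
D=\set{0,\ a\wedge b,\ a,\ b,\ a\vee b,\ 1}
\]
of $L$ is distributive. The Claim, for the indices $(a,a)$ and $(b,b)$, gives $h(a)\ne h(b)$.

Now let $t\in T_{ab}$ and suppose that $c=f(t)$ lies in $K$. Then $c\in D$, and the Claim, for the indices $(a,b)$ and $(c,c)$, gives $z_t/\theta_f=h(c)$. If $a\wedge b\in K$, we apply this to $x_{ab}$, $y_{ab}$, and $x_{ab}\wedge y_{ab}$, and obtain
\[
h(a)\wedge h(b)=(z_{x_{ab}}\wedge z_{y_{ab}})/\theta_f=z_{x_{ab}\wedge y_{ab}}/\theta_f=h(a\wedge b).
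\]
Joins are treated in the same way.
\end{proof}

We can now prove Gillibert's Theorem.

\begin{theorem}\label{T:main}
Suppose that $\cV$ is a variety of bounded lattices, and that $\cW$ is a variety of lattices each of whose simple members has a prime interval. Let $F$ be the free lattice of $\cV$ on $\aleph_2$ generators. If $\cV\not\subseteq\cW$ and $\cV\not\subseteq\dual{\cW}$, then $\Conc F\not\cong\Conc B$ for all $B\in\cW$. In particular, $\crit{\cV}{\cW}\le\aleph_2$.
\end{theorem}

\begin{proof}
The variety $\cV$ is nontrivial, and both $F$ and $\Conc F$ have at most $\aleph_2$ elements. Suppose that $\Conc B\cong\Conc F$ with $B\in\cW$. By Lemma~\ref{L:LS}, we may assume that $\card B\le\aleph_2$. The simple quotients of $B$ lie in $\cW$, so Lemma~\ref{L:copies} applies. After dualizing both $B$ and $\cW$ if necessary, we may assume that $B$ copies the generators. We reach a contradiction by showing that $\cV\subseteq\cW$.

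Let $s=t$ be a lattice identity that holds in $\cW$, let $L\in\cV$ be nontrivial, and let $\vec a$ be a tuple of values in $L$ for the variables. Let $K$ be the set of values at $\vec a$ of all subterms of $s$ and $t$, and take $f$ and $h$ as in Lemma~\ref{L:embed}. By induction on subterms, $h(s(\vec a))=s(h(\vec a))$ and $h(t(\vec a))=t(h(\vec a))$. The right-hand sides are equal, because $B/\theta_f\in\cW$. Since $h$ is one-to-one, $s(\vec a)=t(\vec a)$. Thus $L$ satisfies every identity of $\cW$.
\end{proof}

The version for varieties without constants follows at once, as in \cite{G}.

\begin{corollary}\label{C:main}
Let $\cV$ and $\cW$ be varieties of lattices, and suppose that each simple member of $\cW$ has a prime interval. The following are equivalent:
\begin{enumerate}
\item $\cV\subseteq\cW$ or $\cV\subseteq\dual{\cW}$.
\item $\Conc\cV\subseteq\Conc\cW$.
\item For every bounded lattice $A\in\cV$ with at most $\aleph_2$ elements, $\Conc A\in\Conc\cW$.
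\end{enumerate}
In particular, either $\crit{\cV}{\cW}\le\aleph_2$ or $\crit{\cV}{\cW}=\infty$.
\end{corollary}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Assume (3). The bounded members of $\cV$ form a variety of bounded lattices. By Theorem~\ref{T:main}, this variety is contained in $\cW$ or in $\dual{\cW}$. It includes all finitely generated members of $\cV$, and these generate $\cV$. Hence (1) holds.
\end{proof}

\begin{remark}
By \eqref{E:optimal}, the bound $\aleph_2$ cannot be lowered. Naming $F$ as the witness does not make Theorem~\ref{T:main} stronger than the result of \cite{G}, since every member of $\cV$ with at most $\aleph_2$ elements is a quotient of $F$.
\end{remark}

\section{An open problem}\label{S:Pb}

Gillibert asks in \cite[Section~6]{G} whether the hypothesis on prime intervals can be dropped. We do not settle this. In our proof, the hypothesis serves only to obtain the conclusion of Lemma~\ref{L:copies}. A positive answer would therefore follow if every lattice $B$ with $\Con B\cong\Con F$ could be replaced by a lattice $B'$, in the variety generated by $B$, such that $\Con B'\cong\Con F$ and either $B'$ or its dual copies the generators.

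\end{document}
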